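\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\title{A fast parallel algorithm for P\'osa's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the parallel construction of Hamilton cycles in graphs whose degrees force one. We give a deterministic algorithm that finds a Hamilton cycle in every graph satisfying P\'osa's degree sequence condition, in $O(\log^5 n)$ time with polynomially many processors. The earlier NC algorithms for degree sequence conditions, due to S\'ark\"ozy, need the condition to hold with a margin linear in $n$. Ours needs no margin. We also show that, in an arbitrary graph, a full round of the Bondy--Chv\'atal closure can be undone in $O(\log^3 n)$ time.
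\end{abstract}

\section{Introduction}
Although it is NP-complete to decide whether a graph has a Hamilton cycle, several classical theorems guarantee one on the basis of the degrees alone. Let $G$ be a graph on $n\geq 3$ vertices with degrees $d_1\leq \dots\leq d_n$. Dirac \cite{dirac} showed that $d_1\geq n/2$ is enough. Ore \cite{ore} showed that it is enough for every two non-adjacent vertices to have degree sum at least $n$. Both results are contained in the theorem of P\'osa \cite{posa}, by which $G$ is Hamiltonian if
\begin{equation}\label{eq:posa}
d_j\geq j+1\ \text{ for all } j<\tfrac{n-1}{2},\qquad\text{and}\qquad d_{(n+1)/2}\geq \tfrac{n+1}{2}\ \text{ if $n$ is odd.}
\end{equation}
Bondy \cite{bondy} weakened \eqref{eq:posa} to the requirement that $d_i+d_j\geq n$ whenever $i\neq j$, $d_i\leq i$ and $d_j\leq j$. Chv\'atal \cite{chvatal} weakened it further, asking only that $d_j\leq j<n/2$ implies $d_{n-j}\geq n-j$.

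The proofs of these theorems give polynomial time algorithms, which improve a path or a cycle one edge at a time. It is much less clear whether the cycle can be found in NC, that is, in polylogarithmic time with polynomially many processors. Goldberg asked this for Dirac's theorem in 1987, and Dahlhaus, Hajnal and Karpinski \cite{dhk} gave such an algorithm. F\"urer and Raghavachari \cite{fr} did the same for Ore's theorem and its directed version. Distributed algorithms for these two conditions can be found in \cite{blm}.

For conditions on the whole degree sequence, only approximate results have been published. S\'ark\"ozy \cite{sarkozy93} gave an NC algorithm for graphs with $d_j\geq \min\{j+\eta n,n/2\}$ for all $j$, where $\eta>0$ is fixed. He later extended it \cite{sarkozy09} to graphs in which, for $j<n/2$, the inequality $d_j\leq \min\{j+\eta n,n/2\}$ implies $d_{n-j-\eta n}\geq n-j$. To our knowledge it has remained open whether P\'osa's theorem itself has a fast parallel version, even a randomized one. The table lists the known algorithms.
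\begin{center}
\begin{tabular}{l l l l}
\hline
\textbf{Authors} & \textbf{Year} & \textbf{Time} & \textbf{Condition}\\ \hline
Dahlhaus, Hajnal, Karpinski \cite{dhk} & 1988 & $O(\log^4 n)$ & Dirac\\ \hline
F\"urer, Raghavachari \cite{fr} & 1991 & $O(\log^3 n)$ & Ore\\ \hline
S\'ark\"ozy \cite{sarkozy93} & 1993 & NC$^4$ & P\'osa with margin $\eta n$\\ \hline
S\'ark\"ozy \cite{sarkozy09} & 2009 & NC$^4$ & Chv\'atal with margin $\eta n$\\ \hline
\end{tabular}
\end{center}

\subsection{Our results}
We settle the question for P\'osa's theorem. All our algorithms are deterministic, and all running times refer to a CRCW PRAM with $n^{O(1)}$ processors. We do not try to economize on processors.

\begin{theorem}\label{thm:posa}
There is an algorithm that, given a graph on $n\geq 3$ vertices satisfying \eqref{eq:posa}, outputs a Hamilton cycle of it in $O(\log^5 n)$ time.
\end{theorem}

Let $G^*$ be obtained from $G$ by simultaneously joining all pairs $u,v$ with $d_G(u)+d_G(v)\geq n$. Bondy and Chv\'atal \cite{bc} proved that $G$ is Hamiltonian if $G^*$ is, by removing the added edges from a Hamilton cycle one by one. Our second result does this in parallel, with no assumption on $G$.

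\begin{theorem}\label{thm:closure}
There is an algorithm that, given a graph $G$ on $n$ vertices and a Hamilton cycle of $G^*$, outputs a Hamilton cycle of $G$ in $O(\log^3 n)$ time.
\end{theorem}

Ore's condition is the special case in which $G^*$ is complete. Together the two theorems reach beyond \eqref{eq:posa}.

\begin{corollary}\label{cor:chvatal}
Let $s\geq 0$ be an integer, and suppose that $d_j\leq j<n/2$ implies $d_{n-j-s}\geq n-j$. Let $r$ be the largest number of consecutive indices $j<n/2$ with $d_j\leq j$. Then a Hamilton cycle of $G$ can be found in $O\big(\log^5 n+\frac{r}{s+1}\log^3 n\big)$ time. In particular, $O(\log^5n)$ time suffices under Bondy's condition.
\end{corollary}

Corollary \ref{cor:chvatal} covers every class in the table, and it allows $\eta=1/\log^{O(1)}n$ in the last row. It does not give an NC algorithm for Chv\'atal's condition in full ($s=0$ and arbitrary $r$). We leave that case open.

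Theorem \ref{thm:closure} is proved in Section \ref{sec:closure}, where we remove a constant fraction of the added edges at a time. Theorem \ref{thm:posa} and Corollary \ref{cor:chvatal} are proved in Section \ref{sec:posa}. There we cover the vertices of small degree by disjoint paths, using a recursion that releases a constant fraction of them at each level. Putting the released vertices back may take linearly many rotations. We add closure edges so that these rotations run through nested neighborhoods, where their final outcome can be computed directly. Theorem \ref{thm:closure} then removes the added edges.

We use the following standard tools. Sorting, prefix sums, pointer jumping and spanning forests take $O(\log n)$ time \cite{jaja}. A maximal matching takes $O(\log^2n)$ time \cite{luby}. Batcher's network \cite{batcher} sorts $n$ inputs with $O(\log^2 n)$ layers of disjoint comparators.

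We also use the patching argument behind the parallel algorithms for Euler tours \cite{av,ais}. An \emph{exchange} of two edges $ab,cd$ of a multigraph replaces them by $ac,bd$ or by $ad,bc$. In a 2-regular multigraph an exchange increases the number of cycles by at most one. If the two edges lie on different cycles, it merges these cycles.

\begin{lemma}\label{lem:patch}
Let $(a_i,b_i)$, $i\in I$, be pairs of vertices. For $S\subseteq I$ let $F_S$ be a spanning 2-regular multigraph, computable from $S$ in $O(\log n)$ time. Suppose that, for $i\notin S$, the multigraph $F_{S\cup\{i\}}$ arises from $F_S$ by an exchange of an edge at $a_i$ and an edge at $b_i$. If $F_\emptyset$ has $c$ cycles and becomes connected when all the pairs $a_ib_i$ are added, then in $O(\log n)$ time we can find a set $S$ of size $c-1$ such that $F_S$ is a single cycle.
\end{lemma}
\begin{proof}
Contract the cycles of $F_\emptyset$ and let $S$ index a spanning tree formed by the pairs $a_ib_i$. If the elements of $S$ are added one at a time, each exchange merges two different cycles.
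\end{proof}

\section{Hamilton cycles from a round of the closure}\label{sec:closure}
In this section degrees and the adjacency relation $\sim$ refer to $G$. An edge of $G^*$ is \emph{virtual} if it is not in $G$. We are given a Hamilton cycle $Q$ of $G^*$ with $k\geq1$ virtual edges. We say that we \emph{gain} $g$ if we find a Hamilton cycle of $G^*$ with at most $k-g$ virtual edges. We describe a 2-phase algorithm that gains $\Omega(k)$ in $O(\log^2 n)$ time. Running it $O(\log n)$ times proves Theorem \ref{thm:closure}.

Orient $Q$ and write $a^+$ for the successor of $a$. A set of \emph{requests} is a set of vertex disjoint virtual edges $f_i=u_iv_i$ of $Q$ with $v_i=u_i^+$ and $d(u_i)\leq d(v_i)$. We index them so that $d(u_1)\leq d(u_2)\leq\cdots$. For $i<j$, both $v_iv_j$ and $v_iu_j$ are then edges of $G^*$.

Two requests $i<j$ \emph{interact} if $u_i\sim u_j$ or $u_i\sim v_j$. They are \emph{linked} if $v_i\sim u_j$. We let $\delta_i$ be the number of other requests that are not linked with $i$.

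A \emph{slot} of $i$ is an ordered pair $(a,b)$ such that $ab\in E(Q)$, $u_i\sim a$ and $v_i\sim b$. It is \emph{twisted} if $b=a^+$ and \emph{straight} otherwise. For a twisted slot, replacing $f_i,ab$ by $u_ia,v_ib$ reverses a subpath of $Q$ and so gives another Hamilton cycle. Note that if a slot of $i$ lies on $f_j$, then $i$ and $j$ interact.

Below, $[\cdot]$ denotes an indicator and $\pi_i(a)=[u_i\sim a]-[v_i\sim a]$.

\begin{lemma}\label{lem:count}
Every request $i$ has a twisted slot. Moreover, suppose that no two requests interact. Let $Z\subseteq E(Q)$ be the union of edge disjoint subpaths of $Q$, running from $p_l$ to $q_l$ for $1\le l\leq z$. If $Z$ contains $f_i$, no other request, and no twisted slot of $i$, then the number of straight slots of $i$ outside $Z$ is at least
\begin{equation}\label{eq:count}
1+\delta_i+\sum_{l=1}^z\big(\pi_i(p_l)-\pi_i(q_l)\big)\ \geq\ 1+\delta_i-2z .
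\end{equation}
\end{lemma}
\begin{proof}
For $e=aa^+$ let $\alpha(e)=[u_i\sim a]+[v_i\sim a^+]$ and $\beta(e)=[u_i\sim a^+]+[v_i\sim a]$. Twisted and straight slots correspond to edges with $\alpha=2$ and $\beta=2$ respectively. Both functions sum to $d(u_i)+d(v_i)\geq n$ over $E(Q)$. As $\alpha(f_i)=0$, there is a twisted slot.

Under the further assumptions, $\sum_{e\in Z}(\alpha(e)-1)\leq -1$. Since $\beta(aa^+)-\alpha(aa^+)=\pi_i(a^+)-\pi_i(a)$, telescoping along the subpaths gives
\[
\sum_{e\notin Z}(\beta(e)-1)\ \geq\ -\sum_{e\in Z}(\beta(e)-1)\ \geq\ 1+\sum_{l}\big(\pi_i(p_l)-\pi_i(q_l)\big).
\]
Each request $j$ not linked with $i$ has $\beta(f_j)=0$, and so contributes $-1$ to the left side.
\end{proof}

In particular we can always gain 1, so we may assume that $k$ is larger than any given constant.

We modify $Q$ in two ways. A \emph{switch} serving a virtual edge $f$ is an exchange of $f$ and another edge of $Q$ that produces two edges of $G^*$ and lowers the number of virtual edges. A request and one of its slots give a switch, and so do two interacting requests. A \emph{chain} consists of pairwise linked requests $i_1<\dots<i_r$ with a common slot $(a,b)$. It serves $f_{i_1},\dots,f_{i_r}$ by replacing these edges and $ab$ with the following edges of $G$:
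\[
au_{i_1},\ v_{i_1}u_{i_2},\ \dots,\ v_{i_{r-1}}u_{i_r},\ v_{i_r}b .
\]
Every non-empty subset of a chain is again a chain.

A \emph{plan} is a collection of switches and chains, no two of which use the same edge of $Q$. We identify a plan with the set $J$ of edges that it serves. For $S\subseteq J$, let $Q_S$ be the result of serving just the edges in $S$. It is a 2-regular multigraph with edges in $G^*$, at most $k-|S|$ of which are virtual.

\begin{lemma}\label{lem:gain}
If $J$ is a plan and $Q_J$ has $c$ cycles, then in $O(\log n)$ time we can find $S\subseteq J$ of size $|J|-c+1$ such that $Q_S$ is a Hamilton cycle.
\end{lemma}
\begin{proof}
Ceasing to serve an edge $uv$ is an exchange of an edge at $u$ and an edge at $v$. Adding the edges of $J$ to $Q_J$ gives a connected multigraph, since the ends of every deleted edge of $Q$ are then joined by a path. Apply Lemma \ref{lem:patch} to $F_R=Q_{J\setminus R}$, $R\subseteq J$.
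\end{proof}

The next lemma produces plans; its proof is in Appendix \ref{app:aux}. A \emph{group} is a request or an ordered pair $(h,i)$ of requests. For a group $(h,i)$, a choice of a slot of $h$ and a slot of $i$ is \emph{admissible} if the two slots lie on different edges, or if they are equal and $u_h\sim v_i$. When $h$ and $i$ do not interact, $u_h\sim v_i$ means that $i<h$ and that they are linked.

\begin{lemma}\label{lem:select}
Suppose that no two requests interact, and that we are given $\gamma$ disjoint groups. Each group has a \emph{zone}, which is a subset of $E(Q)$, and no edge lies in more than two zones. Each request $i$ in a group has a non-empty list $L_i$ of slots. Assume that
\begin{itemize}
\item[(i)] for each $i$, either $|L_i|\geq(\delta_i+1)/10$ or all slots in $L_i$ lie in the zone of the group of $i$;
\item[(ii)] each group $(h,i)$ has an admissible choice in $L_h\times L_i$.
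\end{itemize}
Then in $O(\log n)$ time we can select $\Omega(\gamma)$ groups, and a slot in $L_i$ for each of their requests $i$, with the following properties. The selected requests, classified by their slots, are the chains of a plan. The choice in each selected pair is admissible. No slot of a selected group lies in the zone of another selected group.
\end{lemma}

\subsection{Phase 1: Finding disjoint switches}
\begin{lemma}\label{lem:phase1}
In $O(\log^2n)$ time we can either gain $\Omega(k)$, or find a plan $\Sigma$ consisting of $\Omega(k)$ switches such that every cycle of $Q_\Sigma$ contains a virtual edge of $Q$ not used by $\Sigma$.
\end{lemma}
\begin{proof}
Take $\lfloor k/2\rfloor$ virtual edges by choosing every second one along $Q$, and call the remaining virtual edges \emph{spare}. For one of the two orientations of $Q$, at least half of the chosen edges form a set of requests. There is a spare edge between any two requests.

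Find a maximal matching in the graph of interacting pairs. If it covers at least half of the requests, let $\Sigma$ consist of the corresponding switches. They use only requests, so every cycle of $Q_\Sigma$ contains a spare edge and we are done. Otherwise keep only the unmatched requests. There are $\Omega(k)$ of them and no two interact.

For a request $i$, let $h$ and $j$ be the previous and the next request along $Q$. Let $Z_i$ be the edge set of the subpath from $v_h$ to $u_j$. It contains a spare edge on each side of $f_i$, and it meets $Z_{i'}$ only for $i'\in\{h,i,j\}$. Divide the requests, except for at most two, into triples that are consecutive along $Q$.

Suppose that at least half of the triples contain a request $i$ with a twisted slot in $Z_i$. Then $\Omega(k)$ such requests have pairwise disjoint sets $Z_i$. Serving one of them reverses a subpath inside its own $Z_i$. So we can serve them all at once and gain $\Omega(k)$.

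Otherwise, consider the $\Omega(k)$ triples with no such request. For each of their requests $i$, let $L_i$ consist of all the slots of $i$ outside $Z_i$. By Lemma \ref{lem:count}, $L_i$ contains a twisted slot and $|L_i|\geq\max\{1,\delta_i-1\}$. From each such triple $h,i,j$, listed in the order of $Q$, we form one group that has an admissible choice.
\begin{itemize}
\item If $u_h\sim v_i$, take $(h,i)$. Failing that, if $u_i\sim v_j$, take $(i,j)$. In both cases any two twisted slots are admissible, because they are equal or lie on different edges.
\item In the remaining case take $(h,i)$. Now $h$ is linked with $i$ exactly when $u_i\sim v_h$, and $j$ is linked with $i$ exactly when $v_i\sim u_j$. Also $u_i\not\sim u_j$. Hence
\[
\delta_i\geq 2-[u_i\sim v_h]-[v_i\sim u_j],\qquad \pi_i(v_h)\geq [u_i\sim v_h]-1,\qquad \pi_i(u_j)=-[v_i\sim u_j].
\]
By the first expression in \eqref{eq:count}, $L_i$ contains two straight slots. They lie on different edges, so an admissible choice exists.
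\end{itemize}
The zone of a group is the union of the sets $Z_i$ of its two requests. Lemma \ref{lem:select} gives a plan $J$ made of $\gamma'=\Omega(k)$ groups. Let $s$ be the number of distinct slots that it uses.

Suppose first that $s\leq\gamma'/8$. At most $2s$ cycles of $Q_J$ contain an end of one of these slots. Every other cycle is a union of some of the $2\gamma'$ paths of $Q-J$, joined by chain edges $v_iu_j$ with $i<j$. For a selected group $(h,i)$, the path from $v_h$ to $u_i$ cannot form such a cycle on its own. Indeed, this would need equal slots and $h<i$, which is not admissible. Give these $\gamma'$ paths weight $1/2$ and the other $\gamma'$ paths weight 1. Each of the cycles under consideration has weight at least 1, so $Q_J$ has at most $2s+3\gamma'/2$ cycles. By Lemma \ref{lem:gain} we gain at least $\gamma'/4$.

Suppose now that $s>\gamma'/8$. Keep one request for each slot, and then only one of the kept requests from each group. This leaves a plan $\Sigma$ of at least $s/2$ switches. For $f_i\in\Sigma$, the only edge of $Z_i$ used by $\Sigma$ is $f_i$. Every cycle of $Q_\Sigma$ has a new edge, and so passes through $u_i$ or $v_i$ for some $f_i\in \Sigma$. It then contains the part of $Z_i$ on that side of $f_i$, which includes a spare edge.
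\end{proof}

\subsection{Phase 2: Merging the cycles}
\begin{lemma}\label{lem:phase2}
Given a plan $\Sigma$ as in Lemma \ref{lem:phase1}, we can gain $\Omega(k)$ in $O(\log^2 n)$ time.
\end{lemma}
\begin{proof}
Let $F=Q_\Sigma$ have $c$ cycles, and let $Q'=Q_S$ be the Hamilton cycle given by Lemma \ref{lem:gain}. If $c\leq|\Sigma|/2$ we are done, so assume that $c=\Omega(k)$. From now on all notions refer to $Q'$, which has at most $k$ virtual edges.

The $c-1$ switches of $\Sigma'=\Sigma\setminus S$ turn the single cycle $Q'$ into the $c$ cycles of $F$. So, in whatever order they are applied, each one splits a cycle. This has two consequences. First, the two new edges of each switch lie on different cycles of $F$. Second, each switch replaces edges $aa^+,bb^+$ by $ab^+,ba^+$, so an orientation of $Q'$ makes all cycles of $F$ directed.

As $F$ has $2(c-1)$ new edges, at least $c/2$ of its cycles have at most four of them. Choose in each such cycle a virtual edge of $Q$ not used by $\Sigma$. For a suitable orientation of $Q'$, this gives at least $c/4$ requests $f_i$ lying on distinct cycles $C_i$. Let $Z_i$ be the set of edges of $Q'$ with an end in $C_i$. It consists of at most four subpaths of $Q'$ and contains no request other than $f_i$. No edge lies in more than two of the sets $Z_i$.

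We now find a plan $J$ serving $\Omega(k)$ requests with the following property, where $e_i$ denotes the slot edge of $f_i$, or the second edge of its switch:
\begin{equation}\label{eq:J}
\text{if $f_i,f_j\in J$ and $e_i\in Z_j$, then $i=j$ and $i$ uses a twisted slot.}
\end{equation}
Take a maximal matching of interacting pairs. If it covers at least half of the requests, its switches form such a plan, each serving one of its two requests. Otherwise keep only the unmatched requests, and make each $i$ a group with zone $Z_i$. If $i$ has a twisted slot in $Z_i$, let $L_i$ consist of one such slot. If not, let $L_i$ consist of all its slots outside $Z_i$, so that $|L_i|\geq\max\{1,\delta_i-7\}$ by Lemma \ref{lem:count}. Lemma \ref{lem:select} now gives $J$.

Let $\Sigma''$ consist of the switches in $\Sigma'$ that use none of the edges $e_i$. Then $\Sigma''\cup J$ is a plan, and $Q'_{\Sigma''}$ has at most $|\Sigma''|+1$ cycles. We serve the requests of $J$ one at a time and show that the number of cycles never increases.

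Fix $f_i\in J$. If a switch of $\Sigma'$ has a vertex on $C_i$, then one of its new edges lies on $C_i$, and so both of its old edges lie in $Z_i$. By \eqref{eq:J}, such a switch belongs to $\Sigma''$ unless it uses $e_i$. Also by \eqref{eq:J}, serving the other requests of $J$ changes no edge at a vertex of $C_i$.

If $e_i\notin Z_i$, then $C_i$ is still a cycle when $f_i$ is served. Serving $f_i$ is an exchange of $f_i$ and an edge of another cycle, so it merges two cycles.

If $e_i\in Z_i$, then the slot is twisted and no other request uses it. Either $e_i$ is an edge of $C_i$, and $C_i$ is still a cycle, or $e_i$ is an old edge of a switch in $\Sigma'\setminus\Sigma''$. In the second case $C_i$ has lost exactly one edge, and $e_i$ is attached to an end of the remaining directed path. In both cases $f_i$ and $e_i$ are the end edges of a directed path whose interior lies on $C_i$. Serving $f_i$ reverses this interior and leaves the number of cycles unchanged.

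Thus $Q'_{\Sigma''\cup J}$ has at most $|\Sigma''|+1$ cycles, and by Lemma \ref{lem:gain} we gain at least $|J|=\Omega(k)$.
\end{proof}

Lemmas \ref{lem:phase1} and \ref{lem:phase2} complete the proof of Theorem \ref{thm:closure}.

\section{Hamilton cycles under P\'osa's condition}\label{sec:posa}
An \emph{instance} is a graph $H$ with a list $L=(x_1,\dots,x_k)$ of \emph{marked} vertices such that
\[
d_H(x_t)\geq t+1\qquad\text{for } 1\leq t\leq k.
\]
We call $t$ the \emph{rank} of $x_t$. The other vertices are \emph{free}. A \emph{linear forest} is a graph whose components are paths, possibly of length 0. A \emph{cover} is a linear forest in $H$ in which every marked vertex has degree 2. Edges between free vertices can be dropped from any cover, so we ignore them. We may also add isolated free vertices. All graphs below have $O(n)$ vertices.

\begin{theorem}\label{thm:cover}
A cover of any instance can be found in $O(\log^5n)$ time.
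\end{theorem}

For a set $B$ of free vertices, let $H_B$ be obtained from $H[L\cup B]$ by adding a new vertex $z$ and making $B\cup\{z\}$ a clique. We will use Theorem \ref{thm:closure} in the following form. Its advantage is that the free vertices outside $B$ do not count towards the threshold, even when the cover uses them.

\begin{lemma}\label{lem:coverclosure}
Let $E$ be a set of pairs in $L\cup B$, each with degree sum at least $k+|B|+1$ in $H_B$. Then a cover of $H+E$ can be turned into a cover of $H$ in $O(\log^3n)$ time.
\end{lemma}
\begin{proof}
View the cover as a spanning linear forest. All its paths have free ends. Join these paths and $z$ into a single cycle by arbitrary additional edges. Then replace every maximal stretch of free vertices outside $B$ by a \emph{shortcut} edge between the two neighbors of the stretch. Let $G$ be $H_B$ together with the shortcuts. We have a Hamilton cycle of $G^*$, and Theorem \ref{thm:closure} gives one of $G$. Replace each shortcut on it by the corresponding stretch. Then delete $z$ and all edges without a marked end. What remains is a cover of $H$.
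\end{proof}

\begin{observation}\label{obs:small}
If $k<100$, a cover can be found in $O(\log^3 n)$ time. Indeed, let $B$ consist of all free vertices. If $B\cup\{z,x_{t+1},\dots,x_k\}$ is a clique in a supergraph of $H_B$, then each of its vertices has at most $t$ non-neighbors, so one closure round joins it to $x_t$. Hence $k$ rounds make $H_B$ complete. Applying Theorem \ref{thm:closure} $k$ times gives a Hamilton cycle of $H_B$, which contains a cover.
\end{observation}

For larger $k$ we use the following recursion. Its three phases are described in the next three subsections.

\begin{algorithm}[H]
\caption{Cover$(H,L)$}
\begin{algorithmic}[1]
\State If $k=|L|<100$, return the cover given by Observation \ref{obs:small}.
\State Let $(H_1,L_1)=\mathrm{Thin}(\mathrm{Sort}(H,L),L)$.
\If{$|L_1|\leq 4k/5$}
\State $F=\mathrm{Cover}(H_1,L_1)$.
\Else
\State Let $H_2=\mathrm{Sort}(H_1,L_1)$ and let $T$ consist of the last $\lfloor |L_1|/10\rfloor$ vertices of $L_1$.
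\State $F=\mathrm{Cover}(H_2,L_1\setminus T)$.
\State Turn $F$ into a cover of $(H_2,L_1)$ and then of $(H_1,L_1)$, by Lemmas \ref{lem:top} and \ref{lem:sort}.
\EndIf
\State Turn $F$ into a cover of $(H,L)$, by Lemmas \ref{lem:thin} and \ref{lem:sort}, and return it.
\end{algorithmic}
\end{algorithm}

\subsection{Phase 1: Sorting the free vertices}
Let $y_1,y_2,\dots$ be the free vertices, and let $e(x)$ be the number of free neighbors of a marked vertex $x$. The instance is \emph{nested} if these neighbors are $y_1,\dots,y_{e(x)}$ for every $x\in L$. We let $\mathrm{Sort}(H,L)$ be the nested instance with the same graph $H[L]$ and the same numbers $e(x)$.

The proof of the next lemma uses the operation of Kelmans \cite{kelmans}, a familiar tool in extremal problems on cycles (see for example \cite{lnw}). We perform these operations along a sorting network. Undoing one layer is essentially Kotzig's problem of finding an Euler tour with forbidden transitions \cite{kotzig}.

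\begin{lemma}\label{lem:sort}
A cover of $\mathrm{Sort}(H,L)$ can be turned into a cover of $H$ in $O(\log^3n)$ time.
\end{lemma}
\begin{proof}
Each marked vertex has a 0--1 vector that records its free neighbors. Run Batcher's network on all these vectors simultaneously. A comparator on the positions $y,y'$ replaces $N(y)$ and $N(y')$ by their union and their intersection respectively. The final graph is $\mathrm{Sort}(H,L)$.

View the cover as a spanning linear forest. Join its paths into a Hamilton cycle by placing a new \emph{connector} vertex between each two consecutive paths. Connectors are taken to be adjacent to all free vertices, a property that comparators preserve. No two free vertices are consecutive on the cycle, and this will remain true.

We undo the layers from last to first. Consider a comparator $(y,y')$ of the current layer. Let $a,b$ be the neighbors of $y$ on the cycle and let $c,d$ be those of $y'$. In the graph before this layer, $c$ and $d$ are adjacent to both $y$ and $y'$, while each of $a,b$ is adjacent to at least one of them. If $a,b$ are both adjacent to $y$, do nothing. Otherwise, if both are adjacent to $y'$, interchange $y$ and $y'$ on the cycle. In the remaining case we may assume that $a$ is adjacent to $y$ and $b$ to $y'$. We then use the edges $ya,yc,y'b,y'd$, and we keep the option of exchanging $yc,y'd$ for $yd,y'c$.

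The result is 2-regular. Identifying $y$ with $y'$ for every comparator of the last kind gives the same multigraph as it does for a Hamilton cycle, hence a connected one. So Lemma \ref{lem:patch}, applied with these pairs $(y,y')$, gives a Hamilton cycle of the graph before the layer in $O(\log n)$ time. Once all $O(\log^2n)$ layers are undone, delete the connectors.
\end{proof}

\subsection{Phase 2: Thinning the free vertices}
Let $(H,L)$ be nested. By adding isolated vertices we may assume that $y_1,\dots,y_{k+1}$ exist.

\begin{algorithm}[H]
\caption{Thin$(H,L)$}
\begin{algorithmic}[1]
\State Set $g_0=0$. For $1\le t\le k$, call $x_t$ \emph{active} if $e(x_t)>g_{t-1}$. Set $g_t=g_{t-1}+1$ if $x_t$ is active, and $g_t=g_{t-1}$ otherwise.
\State Set $H^0=H$ and $R=\lceil\log_2k\rceil+1$.
\For{$r=0$ to $R-1$}
\State For every $j$, let $n_j$ be the number of marked vertices not adjacent to $y_j$ in $H^r$.
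\State Form $H^{r+1}$ from $H^r$ by adding all edges $x_ty_j$ with $t\geq n_j$.
\EndFor
\State Let $D$ be the set of active vertices $x_t$ that are adjacent to $y_{g_t+1}$ in $H^R$.
\State Form $H_1$ from $H$ by deleting $y_{g_t}$ for all $x_t\in D$, and $y_j$ for all $j>g_k+1$.
\State Return $(H_1,L\setminus D)$.
\end{algorithmic}
\end{algorithm}

Line 1 iterates the map $(t-1,g)\mapsto(t,\,g+[e(x_t)>g])$ on a set of size $O(k^2)$, so it can be done by pointer jumping. Thus Thin runs in $O(\log^2n)$ time.

\begin{lemma}\label{lem:thin}
The output of Thin has the following properties.
\begin{itemize}
\item[(a)] It is an instance.
\item[(b)] Either $|D|\geq k/5$, or it has at most $3k/5+1$ free vertices.
\item[(c)] A cover of it can be turned into a cover of $(H,L)$ in $O(\log^4n)$ time.
\end{itemize}
\end{lemma}
\begin{proof}
(a) Every $x_t\notin D$, active or not, has $e(x_t)\leq g_t$. So it loses at most one neighbor for each member of $D$ of smaller rank. Its rank drops by the number of such members.

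(b) Let $x_t$ be active and not in $D$. For $m\geq t$, let $b(m)$ be the number of inactive vertices with rank in $(t,m]$. Let $m_r\geq t$ be the largest rank of a vertex not adjacent to $y_{g_t+1}$ in $H^r$. All active vertices of rank larger than $t$ are adjacent to $y_{g_t+1}$. Hence $y_{g_t+1}$ has at most $t+b(m_r)$ marked non-neighbors in $H^r$, and
\[
m_{r+1}-t<b(m_r).
\]
If $b(m)\leq(m-t)/2$ held for all $m$, this would give $m_R<t$, a contradiction. So there is an interval of ranks $[t,m]$ in which at least half of the vertices are inactive.

Take such an interval for the first active vertex outside $D$, then for the first one beyond that interval, and so on. These intervals are disjoint and contain all active vertices outside $D$. There are $g_k$ active and $k-g_k$ inactive vertices, so $g_k-|D|\leq k-g_k$. If $g_k\geq3k/5$, this gives $|D|\geq k/5$. Otherwise we use that the output has exactly $g_k+1$ free vertices, counting those of $D$.

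(c) Take a cover of the output in which every edge has an end in $L\setminus D$, and view it as a spanning linear forest in $H$. The vertices $y_{g_t}$ with $x_t\in D$ are isolated in it. First join each $x_t\in D$ of degree 1 to $y_{g_t}$.

Next, for each $x_t\in D$ of degree 0 take the path $y_{g_t}x_ty_{g_t+1}$ of $H^R$. These concatenate into disjoint paths. Each runs from some $y_p$ to some $y_q$ with $p<q$, and $y_q$ is its only vertex that may already have edges in the forest. Add all these paths. If $y_q$ already had two edges, replace one of them, say $xy_q$, by $xy_p$. This is an edge of $H$, since $H$ is nested. Each path is thus appended to an end of the forest or inserted into it, and we get a cover of $(H^R,L)$.

Finally let $B$ be the set of all free vertices. An edge $x_ty_j$ added in round $r$ has degree sum at least $(t+1)+(k-n_j+|B|)\geq k+|B|+1$ in $(H^r)_B$. So $R$ applications of Lemma \ref{lem:coverclosure} give a cover of $H$.
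\end{proof}

\subsection{Phase 3: Restoring the vertices of largest rank}
\begin{lemma}\label{lem:top}
Let $(H,L)$ be a nested instance with $\ell\leq 3k/4+1$ free vertices, and let $T$ consist of the last $\lfloor k/10\rfloor$ vertices of $L$. Then a cover of $(H,L\setminus T)$ can be turned into a cover of $(H,L)$ in $O(\log^3n)$ time.
\end{lemma}

A vertex of degree $d$ in a linear forest has $2-d$ \emph{ports}. We need the following variant of the Gilmore--Gomory patching method \cite{gg}, which is proved in Appendix \ref{app:aux}.

\begin{lemma}\label{lem:gg}
Let $P$ be a set of ports of a linear forest $F$, each with an integer weight. In $O(\log n)$ time we can find, if one exists, a perfect matching of $P$ such that each pair has non-negative total weight and adding the pairs to $F$ as edges gives a linear forest.
\end{lemma}

In the rest of this subsection, ``marked'' and ``free'' refer to $(H,L)$. Add an isolated free vertex $y_{\ell+1}$. For $0\leq i\leq\ell+1$ let
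\[
E_i=\{x_sx_t:\ s\neq t,\ e(x_s)\leq i,\ e(x_t)\leq i,\ s+t\geq k+i-1\}.
\]
Lemma \ref{lem:coverclosure} applies to $E_i$ with $B=\{y_1,\dots,y_i\}$, and it still applies if other edges have been added inside $L$. It is therefore enough to find a cover that uses edges of $H$ and of a bounded number of the sets $E_i$. Any two ranks $s,t$ in $T$ satisfy
\begin{equation}\label{eq:T}
s+t\geq 9k/5+2\geq k+\ell .
\end{equation}
In particular, $T$ is a clique in $E_\ell$.

A \emph{partial cover} is a spanning linear forest such that every vertex of $L\setminus T$ has degree 2, no edge joins $T$ to a free vertex, and there are one or two ports in $T$.

Start with the given cover and delete all edges with no end in $L\setminus T$. Using edges inside $T$, string together all paths with both ends in $T$, and pair up the paths with exactly one end in $T$. If there is a path of the latter kind, splice the string into one of the pairs or append it to the unpaired path. The result is a cover or a partial cover. It remains to show how to reduce the number of ports of a partial cover in $T$.

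Fix a partial cover. For $j\geq0$ let
\[
\sigma(j)=2j-|\{\text{edges $xy$ of the partial cover}:\ x\in L,\ y\text{ free},\ e(x)\leq j\}|.
\]
The edges counted here end in $\{y_1,\dots,y_j\}$, so $\sigma(j)\geq0$. For $c=0,1,2$, let $i_c$ be the largest $j$ with $\sigma(j)\leq c$. Since $\sigma(0)=0$ and $\sigma(j)\geq2(j-\ell)$, we have $0\leq i_0\leq i_1\leq i_2\leq\ell+1$.

Put $Y=\{y_1,\dots,y_{i_0}\}$. As $\sigma(i_0)=0$, every vertex of $Y$ has two neighbors in the partial cover, and these lie in $L\setminus T$ and have $e\leq i_0$. Delete the other free vertices to obtain a linear forest $F_0$ on $L\cup Y$. Let $\Pi$ be its set of ports outside $T$. These ports lie at marked vertices with $e>i_0$, and
\begin{equation}\label{eq:Pi}
|\{\text{ports in $\Pi$ with } e\leq j\}|=2(j-i_0)-\sigma(j)\qquad\text{for } j\geq i_0 .
\end{equation}

Call a set of ports at marked vertices \emph{sparse} if none of them has $e\leq i_0$ and, for every $j>i_0$, fewer than $2(j-i_0)$ of them have $e\leq j$. The following is immediate from \eqref{eq:Pi}.

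\begin{observation}\label{obs:sparse}
The set $\Pi$ is sparse. It remains sparse after adding one port with $e>i_1$ and another port with $e>i_2$. Subsets of sparse sets are sparse.
\end{observation}

\begin{lemma}\label{lem:attach}
Let $P$ be a sparse set of ports of a linear forest on $L\cup Y$. In $O(\log n)$ time we can join every port in $P$ to a free neighbor outside $Y$, so that the result is a linear forest.
\end{lemma}
\begin{proof}
List the \emph{places} $y_{i_0+1},y_{i_0+1},y_{i_0+2},y_{i_0+2},\dots$ and process $P$ in non-decreasing order of $e$. By sparseness, the $s$th port is adjacent to the first $s+1$ places. Inductively two of these are vacant, and at most one of the two would close a cycle. So there is a solution that uses all but one of the first $|P|+1$ places.

To find one, try all choices of the omitted place in parallel. Apply Lemma \ref{lem:gg} with weight $e(x)$ for a port at $x$ and weight $-j$ for a place at $y_j$. Two places cannot be matched, and there are as many places as ports in $P$. So every pair consists of a port in $P$ and a place adjacent to it.
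\end{proof}

Call a spanning linear forest on $L\cup Y$ \emph{tidy} if it has the same edges at $Y$ as $F_0$, and its ports are those of $\Pi$ together with one or two ports in $T$. Thus $F_0$ is tidy. The next lemma carries out a long sequence of P\'osa rotations at once.

\begin{lemma}\label{lem:climb}
Let $i_0\leq i\leq\ell+1$, and call a marked vertex an \emph{exit} if it has $e>i$. Let $F$ be tidy, with a port at $h\in T$. If $F$ has a second port in $T$, let $x$ be its vertex (possibly $x=h$). Suppose that either
\begin{itemize}
\item[(H1)] $\sigma(i)\leq1$, or
\item[(H2)] $\sigma(i)\leq2$, the vertex $x$ exists, and its rank is at most that of $h$.
\end{itemize}
Then in $O(\log n)$ time we can find a spanning linear forest $F'\subseteq F\cup E_i\cup E_\ell$ whose ports arise from those of $F$ in one of the following ways:
\begin{itemize}
\item[(a)] the port at $h$ is replaced by a port at an exit in $T$, and $F'$ is tidy;
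\item[(b)] the port at $h$ is replaced by a port at an exit outside $T$ or at a vertex of $Y$;
\item[(c)] the port at $h$ and one other port are removed.
\end{itemize}
\end{lemma}
\begin{proof}
Give $x_s$ the weight $2s-(k+i-1)$, lowered by $2(\ell-i)$ if $x_s$ is an exit. Two marked vertices \emph{fit} if their total weight is non-negative. A fitting pair lies in $E_i$ if it contains no exit, and in $E_\ell$ otherwise. By \eqref{eq:T}, a non-exit in $T$ fits every other vertex of $T$.

Say that $F$ is \emph{finished} if one of (a)--(c) can be reached by adding at most one edge of $E_i\cup E_\ell$ and deleting at most one edge.

\medskip
\noindent\emph{Claim.} If $F$ is not finished, then there are a non-exit $h'\in T$ of larger rank than $h$ and an edge $ph'$ of $F$ such that $p$ fits $h$ and $F-ph'+ph$ is a linear forest.
\medskip

Let $h=x_t$ and let $P$ be the path of $F$ that contains $h$. The vertex $h$ is not an exit, since otherwise (a) holds with $F'=F$. If $x$ exists then it lies on $P$, since otherwise adding $hx$ gives (c). So every other path has both its ports in $\Pi$. Orient $P$ towards $h$, and orient every other path so that it ends at a non-exit if possible.

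A \emph{target} is a vertex of $Y$, an exit, or a marked vertex of rank larger than $t$. Note that $h$ is not a target. A \emph{pivot} is a marked vertex that is the last vertex of a path other than $P$, or whose successor is a target.

It suffices to find a pivot $p$ that fits $h$. Indeed, if $p$ is a last vertex, then adding $hp$ gives (c). Otherwise $F-pp^++ph$ is a linear forest in which the port at $h$ has moved to the target $p^+$. This gives (a) or (b), unless $p^+$ is a vertex $h'$ as in the claim.

A \emph{side exit} is an exit outside $T$. We count the pivots that are not side exits. Let $v$ be one of the $i_0+k-t$ vertices of $Y\cup\{x_{t+1},\dots,x_k\}$. Walk backwards from $v$, and let $p(v)$ be the first vertex before $v$ that is not a side exit. The neighbors of $Y$ in $F$ are non-exits in $L\setminus T$. Hence $p(v)$ exists for $v\in Y$, and $p(v)$ never lies in $Y$. So, when it exists, $p(v)$ is a pivot. These pivots are distinct, and none is a last vertex.

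Suppose that $p(v)$ does not exist. Then $v\in T$, and only side exits precede $v$ on its path. If this path is not $P$, then it starts outside $T$, so $v$ has a side exit $w$ as its predecessor. But then $F-wv+hv$ gives (b). Therefore $p(v)$ fails to exist for at most one $v$. Moreover, this can happen only if $P$ starts at a side exit, or if $P$ starts at $x$ and $x$ has rank larger than $t$.

Next we count last vertices. By \eqref{eq:Pi}, exactly $2(i-i_0)-\sigma(i)$ ports of $\Pi$ lie at non-exits. Each path other than $P$ has at most two of them, and it ends at a non-exit pivot if it has any. There are three cases.
\begin{itemize}
\item (H1) holds and $P$ starts with a port of $\Pi$ at a non-exit. Then every $p(v)$ exists, and at least $i-i_0-1$ other paths end at a non-exit.
\item (H1) holds and $P$ starts differently. Then all but at most one $p(v)$ exist, and at least $i-i_0$ other paths end at a non-exit.
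\item (H2) holds. Then $P$ starts at $x$, every $p(v)$ exists, and at least $i-i_0-1$ other paths end at a non-exit.
\end{itemize}
In each case at least $k+i-1-t$ pivots are not side exits. This number is positive, because $t+1\leq d_H(h)\leq k-1+i$. So one of these pivots has rank at least $k+i-1-t$. It is a non-exit or it lies in $T$, and in both cases it fits $h$. This proves the claim.

\medskip
In the claim, $p$ also fits $h'$, since $h'$ has larger weight than $h$. So the rotation changes only edges whose ends fit. Let $F^-$ be obtained from $F$ by deleting all edges whose ends fit.

For every $h^*\in T$ of rank at least that of $h$, in parallel, we test whether fitting pairs can be added to $F^-$ to give a linear forest whose ports are those of $F$, with the port at $h$ moved to $h^*$. This prescribes which ports of $F^-$ are to be matched, so Lemma \ref{lem:gg} performs the test. The test succeeds for $h^*=h$. Take the successful $h^*$ of largest rank, and let $F^*$ be the forest found for it.

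The forest $F^*$ is tidy and satisfies (H1) or (H2) with $h^*$ in place of $h$. By the claim and the maximality of $h^*$, it is finished. We find $F'$ by trying all additions and deletions of at most one edge.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:top}]
Suppose that the partial cover has one port in $T$. Apply Lemma \ref{lem:climb} to $F_0$ with $i=i_1$. By Observation \ref{obs:sparse}, the ports of the new forest at marked vertices form a sparse set. Lemma \ref{lem:attach} then gives a cover.

Suppose now that there are two ports in $T$. Apply Lemma \ref{lem:climb} with $i=i_1$ to one of them and, if the outcome is (a), then to the other. If (b) or (c) occurs, at most one port remains in $T$, and the ports in $L\setminus T$ form a sparse set. Applying Lemma \ref{lem:attach} to that set gives a cover, or a partial cover with one port in $T$. In the latter case we recompute $\sigma$ and proceed as in the previous paragraph.

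If (a) occurs twice, we have a tidy forest whose two ports in $T$ both have $e>i_1$. Apply Lemma \ref{lem:climb} with $i=i_2$ to one of largest rank, which (H2) allows. Afterwards the ports at marked vertices form a sparse set, again by Observation \ref{obs:sparse}, and Lemma \ref{lem:attach} gives a cover.

The cover uses at most four of the sets $E_i$. We remove them one after another by Lemma \ref{lem:coverclosure}.
\end{proof}

\subsection{From covers to Hamilton cycles}
\begin{proof}[Proof of Theorem \ref{thm:cover}]
Consider a call of Cover with $k\geq100$. If $|L_1|>4k/5$, then by Lemma \ref{lem:thin}(b) the instance $(H_2,L_1)$ has at most $3k/5+1\leq3|L_1|/4+1$ free vertices, so Lemma \ref{lem:top} applies. Correctness now follows from Lemmas \ref{lem:sort}, \ref{lem:thin} and \ref{lem:top}. The call spends $O(\log^4n)$ time and makes one recursive call, on an instance with at most $0.91k$ marked vertices and $O(k)$ vertices in total. So the recursion has depth $O(\log n)$.
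\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:posa}]
For $n=3$ the graph is a triangle, so let $n\geq4$. Let $v_j$ be the vertex of degree $d_j$, and let $k=\lfloor(n-1)/2\rfloor$. By \eqref{eq:posa}, the vertices $v_{k+1},\dots,v_n$ have degree at least $n/2$, so they form a clique in $G^*$. Also $d_j\geq j+1$ for all $j\leq k$, except possibly for $j=k$ when $n$ is odd. In that case $d_k\geq k$ and $d_{k+1}\geq k+1$, so $v_k$ is adjacent in $G^*$ to all $k+1$ vertices of the clique.

Hence $G^*$ with the marked vertices $v_1,\dots,v_k$ is an instance. Find a spanning cover by Theorem \ref{thm:cover}. All its paths have their ends in the clique, so they can be joined into a Hamilton cycle of $G^*$. Theorem \ref{thm:closure} turns this into a Hamilton cycle of $G$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:chvatal}]
Call $j<n/2$ \emph{bad} if $d_j\leq j$. Adding edges preserves the hypothesis and creates no bad index. The index 1 is not bad, since otherwise two vertices would have degree $n-1$, forcing $d_1\geq2$.

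Let $j$ start a run of bad indices. Then $d_{j-1}\geq j$, and at least $j+s+1$ vertices have degree at least $n-j$. So, with $v_1,\dots,v_n$ as above, each of $v_{j-1},\dots,v_n$ has degree at least $\min\{j+s+1,n-j\}$ in $G^*$. It follows that none of $j,\dots,j+s$ is bad in $G^*$. After $\lceil r/(s+1)\rceil$ closure rounds no index is bad, and \eqref{eq:posa} holds. Apply Theorem \ref{thm:posa}, and then Theorem \ref{thm:closure} once for each round.

Under Bondy's condition at most one index is bad. If $j$ is bad, then either $d_{n-j}>n-j$ or $d_{n-j}\geq n-d_j\geq n-j$. So the hypothesis holds with $s=0$ and $r\leq1$.
\end{proof}

\appendix
\section{Proofs of auxiliary lemmas}\label{app:aux}

\begin{proof}[Proof of Lemma \ref{lem:select}]
Consider the following experiment. Each request $i$ in a group picks a slot from $L_i$, where every slot has probability between $1/(2|L_i|)$ and $2/|L_i|$. Each edge of $Q$ picks one of its two orderings uniformly. Each group is \emph{activated} with probability $\rho$, a small constant power of $1/2$.

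A group \emph{survives} if it is activated, each of its slots agrees with the ordering picked by its edge, and, if it is a pair, its choice is admissible. If both lists of a pair have at most three slots, then by (ii) its choice is admissible with probability at least $1/36$. Otherwise its two slots lie on different edges with probability at least $1/4$, since an edge carries at most two slots. Hence every group survives with probability at least $\rho/144$.

A \emph{clash} is an ordered pair of distinct activated groups such that
\begin{itemize}
\item a slot picked in the first group lies in the zone of the second, or
\item two requests that are not linked, one from each group, pick slots on the same edge.
\end{itemize}
The expected number of clashes of the first kind is at most $4\rho^2\gamma$. Consider a clash of the second kind. If one of its two requests has its list inside the zone of its own group, then the two groups also form a clash of the first kind, in some order, and we disregard it. By (i), the expected number of remaining clashes is at most
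\[
\sum_{i:\ |L_i|\geq(\delta_i+1)/10}\rho^2\,\delta_i\,\frac{4}{|L_i|}\ \leq\ 80\rho^2\gamma .
\]
So, for small enough $\rho$, the number of surviving groups minus the number of counted clashes has expectation $\Omega(\gamma)$. Take an outcome that attains at least the expectation, and discard one group from each counted clash. Among the remaining survivors, two requests with slots on the same edge have the same slot and are linked. No slot lies on a request, since no two requests interact. So these groups have the required properties.

We find such an outcome by the method of limited independence \cite{abi,luby}. Each probability used above is a sum of probabilities of events that fix at most five choices, so 5-wise independence is enough. Use the values of a random polynomial of degree at most 4 over a field of order $2^r=\Theta(n)$, where $2^r\geq\max\{4n,1/\rho\}$. Read these values as integers, and reduce them modulo $|L_i|$, $2$ or $1/\rho$ as appropriate. There are $O(n^5)$ outcomes, and we examine all of them in parallel.
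\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:gg}]
Regard $P$ as one class of ports, and the other ports of $F$ as a second class in which all weights are 0. If the second class is empty, or if $|P|$ is odd, there is no solution. Otherwise call two ports \emph{compatible} if they lie in the same class and have non-negative total weight. A solution exists exactly when all the ports can be matched in compatible pairs so that $F$ becomes a single cycle. From such a cycle we get a solution by deleting the pairs of the second class.

Consider one class, and number its ports $1,\dots,2r$ in non-decreasing order of weight. If some $j\leq r$ is not compatible with $2r+1-j$, then the first $j$ ports are compatible only with ports among the last $j-1$, and there is no solution. So assume that all the pairs $(j,2r+1-j)$ are compatible.

Call $j<r$ \emph{loose} if $j$ is compatible with $2r-j$. If $j$ is not loose, then every compatible perfect matching pairs the first $j$ ports with the last $j$. Cut the sequence $1,\dots,r$ after each index that is not loose. Each resulting interval, together with its image under $j\mapsto2r+1-j$, is a \emph{block}. Every compatible perfect matching pairs ports within blocks.

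For a set $S$ of loose indices, cut $1,\dots,r$ after each index outside $S$. In each resulting interval $[p,q]$, match $j$ with $2r-j$ for $p\leq j<q$, and match $q$ with $2r+1-p$. All these pairs are compatible. Doing this in both classes defines a 2-regular multigraph $F_S\supseteq F$. Adding $j$ to $S$ merges two intervals $[p,j]$ and $[j+1,q]$, and replaces
\[
(j,\,2r+1-p),\ (q,\,2r-j)\qquad\text{by}\qquad (j,\,2r-j),\ (q,\,2r+1-p).
\]
This is an exchange of the edges at the ports $j$ and $2r-j$.

Add to $F_\emptyset$ the pairs $(j,2r-j)$ for all loose $j$. In the resulting multigraph, the ports of each block lie in one component. So if a solution exists, this multigraph is connected. Conversely, if it is connected, Lemma \ref{lem:patch} finds a set $S$ for which $F_S$ is a single cycle.
\end{proof}

\end{document}
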